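\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\vol}{\operatorname{vol}}

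\title[Chung's law for weakly hypoelliptic diffusions]{Chung's Law of the Iterated Logarithm for weakly hypoelliptic diffusions at time zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how small the running maximum of a given direction of a degenerate diffusion can be as time goes to zero. A Chung law of the iterated logarithm is proved for every smooth function of finite order $n$ of the solution of an arbitrary stochastic differential equation with smooth coefficients. In particular, it holds for every coordinate under the weak H\"ormander condition. The rate is identified, up to constants, with the value of a deterministic control problem. It is the Brownian rate $(t/\log\log t^{-1})^{n/2}$ if and only if an explicit nilpotent system is controllable. In that case we also obtain the constant, exact small ball asymptotics and an integral test; this covers all iterated Stratonovich integrals of Brownian motion. Otherwise the rate is larger by at least a power of $\log\log t^{-1}$, and a continuum of exponents occurs for polynomial functions of a single diffusion in $\RR^3$.
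\end{abstract}

\maketitle

\section{Introduction}

Put $L(t)=\log\log t^{-1}$. For a real Brownian motion $W$, Chung's law of the iterated logarithm (LIL)~\cite{Chung} takes the following form at time zero:
\begin{equation}\label{eq:chung}
\liminf_{t\to0^+}\Big(\frac{L(t)}{t}\Big)^{1/2}\max_{s\le t}|W_s|=\frac{\pi}{\sqrt8}\quad\text{a.s.}
\end{equation}
The usual LIL describes the largest fluctuations of $W$ and rests on large deviations. Relation~\eqref{eq:chung} describes the smallest ones and rests on the small ball estimate $\PP\{\max_{s\le1}|W_s|<\epsilon\}\sim\frac4\pi e^{-\pi^2/(8\epsilon^2)}$.

We seek the analogue of~\eqref{eq:chung} for each direction of a degenerate diffusion. Let $X_0,\dots,X_k$, $k\ge1$, be smooth vector fields on an open set $U\subset\RR^d$, let $B$ be a standard Brownian motion in $\RR^k$, and let $x_t$ solve the Stratonovich equation
\begin{equation}\label{eq:sde}
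dx_t=X_0(x_t)\,dt+\sum_{i=1}^kX_i(x_t)\circ dB^i_t,\qquad x_0=x\in U,
\end{equation}
until it leaves $U$. For $f\in C^\infty(U)$ with $f(x)=0$, set $f^*(t)=\max_{s\le t}|f(x_s)|$.

Carfagnini, F\"oldes and Herzog~\cite{CFH} proved a Strassen-type LIL that gives the upper envelope of $f^*$ for many \emph{weakly hypoelliptic} equations, in which the noise reaches some directions only through the drift; see also~\cite{FH}. At the end of~\cite[Section 3]{CFH} they raise the question of the corresponding Chung laws, and they show that their scaling does not detect the lower envelope even for integrated Brownian motion. Scaling alone cannot settle the question. If $f(x_t)$ has typical size $t^{n/2}$, the natural guess for the lower envelope is $(t/L(t))^{n/2}$. This is right for $\int_0^tW_s\,ds$, where $n=3$~\cite{KS}. It is wrong for $\int_0^tW_s^2\,ds$, where $n=4$ and the lower envelope is $t^2/(8L(t))$.

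The known results use special structure. Gaussian methods apply to repeatedly integrated Brownian motion and related processes~\cite{CL,Car,Zhang}. Stochastic areas are Brownian motions run with an independent clock~\cite{Rem,KL05,DM}. Lachal and Simon~\cite{LS} treated homogeneous additive functionals of a real Brownian motion whose integrand changes sign. Carfagnini and Gordina~\cite{CG1,CG2} treated the homogeneous norm on the Heisenberg group and bounded domains in Carnot groups, where the generator is symmetric. We know of no earlier result for a general direction of a nonlinear weakly hypoelliptic equation, or for general iterated stochastic integrals of order three or more.

Here we treat all equations~\eqref{eq:sde} and all $f$ whose stochastic Taylor expansion is not identically zero. Let $Z$ be the leading term of this expansion, of size $t^{n/2}$. We prove the following.
\begin{itemize}
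\item A Chung law always holds, and its normalization is a quantile of $\max_{t\le1}|Z_t|$ (Theorem~\ref{thm:chung}).
\item Up to constants, this quantile is the value of a deterministic control problem (Theorem~\ref{thm:control}). For these non-Gaussian processes the control problem plays the role that metric entropy plays for Gaussian measures in the theorem of Kuelbs and Li~\cite{KL93}.
\item The guess $(t/L(t))^{n/2}$ is right if and only if a nilpotent control system, built from finitely many derivatives of $f$ at $x$, is controllable. In that case $\PP\{\max_{t\le1}|Z_t|<\epsilon\}\sim C_0\exp(-\lambda\epsilon^{-2/n})$, where $\lambda$ is a principal eigenvalue, and the constant in Chung's law is $\lambda^{n/2}$. Otherwise the guess is off by at least a power of $L(t)$ (Theorem~\ref{thm:dich}).
\end{itemize}
These results give Chung's law for every coordinate studied in~\cite[Section 3]{CFH}, including those of the stochastic Lorenz 96 model. Without controllability the exponent of $L(t)$ may depend continuously on the coefficients of $f$ (Example~\ref{ex:cont}), so it cannot be found by counting brackets.

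Several of our tools have older counterparts. The basic inequality~\eqref{eq:key} says that a polynomial which is small along a sufficiently irregular path has small derivatives, in the spirit of the Fefferman--Phong uncertainty principle~\cite{Fef}. One half of Theorem~\ref{thm:control} is a chaining argument of the kind used for tube estimates~\cite{BCP,Pig}. The other half interpolates the Brownian signature exactly, by an adaptive dyadic subdivision modeled on that of Birman and Solomyak~\cite{BS}. Compactness of killed semigroups is familiar from the theory of quasi-stationary distributions~\cite{LRR,BCOV}. Our domains may be unbounded and may have characteristic boundary, and we do not assume that the killed process is irreducible. Dilations make up for this.

Section~\ref{sec:setup} contains the statements and Section~\ref{sec:examples} the examples. Section~\ref{sec:group} collects facts about the signature group. The three main theorems are proved in Sections~\ref{sec:chung}--\ref{sec:dich}. In Section~\ref{sec:test} we apply them to extend Chung's integral test.

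\section{Setting and Main Results}\label{sec:setup}

The letters $c,C$ denote positive constants that may change from line to line, and $\|\cdot\|$ is the supremum norm on $[0,1]$.

\subsection{The order and the leading term}
A \emph{word} is a finite, possibly empty, sequence $I=(i_1,\dots,i_m)$ of letters from $\{0,\dots,k\}$. Its \emph{weight} $|I|$ is $m$ plus the number of zeros in $I$. Concatenation is written as juxtaposition, and $X_I=X_{i_1}\cdots X_{i_m}$.

\begin{Assumption}\label{ass}
The \emph{order} $n=\min\{|I|:X_If(x)\ne0\}$ of $f$ at $x$ is finite.
\end{Assumption}

\begin{Remark}
If the Lie algebra generated by $X_0,\dots,X_k$ spans $\RR^d$ at $x$, then near $x$ every partial derivative is a combination of the $X_I$ with smooth coefficients. Assumption~\ref{ass} then holds for every $f$ whose Taylor series at $x$ is not zero. We do not otherwise use hypoellipticity of~\eqref{eq:sde}. In particular, time may be added as a coordinate, so $f$ may depend on $t$.
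\end{Remark}

Let $\HH=\{h\in H^1([0,1];\RR^k):h_0=0\}$ be the space of \emph{controls}. Controls on other time intervals are defined similarly. If $w$ is a control or $w=B$, put $w^0_t=t$, $J_\emptyset=1$, and
\[
J_I(t;w)=\int_{0<t_1<\dots<t_m<t}\circ\, dw^{i_1}_{t_1}\cdots\circ dw^{i_m}_{t_m},\qquad Z_t(w)=\sum_{|I|=n}X_If(x)\,J_I(t;w).
\]
We write $Z=Z(B)$ and $Z^*(t)=\max_{s\le t}|Z_s|$. By scaling, $Z^*(t)$ has the law of $t^{n/2}\|Z\|$. For $u>0$ define
\[
q(u)=\sup\{\epsilon\ge0:\PP\{\|Z\|<\epsilon\}\le e^{-u}\}.
\]
The function $q$ is finite and nonincreasing, and $\PP\{\|Z\|<q(u)\}\le e^{-u}\le\PP\{\|Z\|\le q(u)\}$.

\subsection{Regular controls and the model system}
Let $E$ be the Euclidean space of families $\xi=(\xi_I)_{|I|\le n}$, with the convention that $\xi_I=0$ for $|I|>n$. Put
\[
\gamma(w)=\min_{\xi\in E,\ |\xi|=1}\Big\|\sum_{|I|\le n}\xi_IJ_I(\cdot\,;w)\Big\|.
\]
For an interval $T=[s,s+r^2]$, let $w^T_v=(w_{s+r^2v}-w_s)/r$, $v\in[0,1]$, be the rescaled piece of $w$ over $T$.

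\begin{Definition}
A control $h\in\HH$ is \emph{nondegenerate} if $\gamma(h)>0$, that is, if the functions $J_I(\cdot\,;h)$, $|I|\le n$, are linearly independent. It is \emph{$A$-regular} if $\|\dot h\|_{L^2}\le A$ and $\gamma(h)\ge1/A$. Let $\K_{N,A}$ be the set of $h\in\HH$ for which $[0,1]$ can be cut into at most $N$ dyadic intervals $T$, of possibly different lengths, such that every $h^T$ is $A$-regular. Define
\[
V_A(N)=\inf\{\|Z(h)\|:h\in\K_{N,A}\}.
\]
\end{Definition}

Nondegenerate controls exist (Lemma~\ref{lem:O}), and a control with a nondegenerate initial piece is clearly nondegenerate.

Define $\zeta\in E$ by $\zeta_I=X_If(x)$, so that $\zeta\neq0$ and $\zeta_I=0$ for $|I|<n$. The \emph{model system} is
\begin{equation}\label{eq:model}
\dot\xi_I=\xi_{0I}+\sum_{i=1}^k\xi_{iI}\,\dot h^i,\qquad|I|\le n.
\end{equation}
Its solution started from $\zeta$ satisfies $\xi_\emptyset(t)=Z_t(h)$; it is a bilinear realization of $Z$ in the sense of Fliess~\cite{Fli}. Let $M\subset E$ be the set of points obtained from $\zeta$ by following the $k+1$ linear vector fields in~\eqref{eq:model} one after another, in either direction of time.

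\begin{Definition}
The function $f$ is \emph{controllable at $x$} if~\eqref{eq:model} can be steered from any point of $M$ to any other.
\end{Definition}

\subsection{Statement of the main results}
Assumption~\ref{ass} is in force from now on.

\begin{Theorem}\label{thm:chung}
We have $q(u)\ge cu^{-n/2}$ for $u\ge1$. With $\ell(t)=L(t)+2\log L(t)$,
\[
\liminf_{t\to0^+}\frac{f^*(t)}{t^{n/2}q(\ell(t))}=1\quad\text{a.s.}
\]
\end{Theorem}

\begin{Theorem}\label{thm:control}
There is $A_0=A_0(k,n)$ such that for every $A\ge A_0$ there is $C=C(k,n,A)$ with
\[
C^{-1}q(CN)\le V_A(N)\le Cq(N)\qquad\text{for all integers }N\ge1.
\]
\end{Theorem}

\begin{Theorem}\label{thm:dich}
The following are equivalent:
\begin{itemize}
\item[(a)] $f$ is controllable at $x$;
\item[(b)] some nondegenerate $h\in\HH$, extended to $[0,\infty)$ so that $\dot h$ has period one, has $\sup_{t\ge0}|Z_t(h)|<\infty$;
\item[(c)] $\liminf_{t\to0^+}(L(t)/t)^{n/2}f^*(t)<\infty$ with positive probability.
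\end{itemize}
If these hold, there are $C_0>0$ and $\lambda'>\lambda>0$ such that, as $\epsilon\to0$,
\begin{equation}\label{eq:smallball}
\PP\{\|Z\|<\epsilon\}=C_0\exp(-\lambda\epsilon^{-2/n})+O\big(\exp(-\lambda'\epsilon^{-2/n})\big),
\end{equation}
and
\begin{equation}\label{eq:LIL}
\liminf_{t\to0^+}\Big(\frac{L(t)}t\Big)^{n/2}f^*(t)=\lambda^{n/2}\quad\text{a.s.}
\end{equation}
If they fail, there is $\kappa>0$ such that $q(u)\ge cu^{\kappa-n/2}$ for $u\geq 1$, and
\begin{equation}\label{eq:gap}
\liminf_{t\to0^+}L(t)^{-\kappa}\Big(\frac{L(t)}t\Big)^{n/2}f^*(t)>0\quad\text{a.s.}
\end{equation}
\end{Theorem}

\begin{Remark}
The number $\lambda$ is the principal Dirichlet eigenvalue in $\{\xi\in M:|\xi_\emptyset|<1\}$ of the diffusion obtained by driving~\eqref{eq:model} with $B$. We have no closed formula for it in general. When $f$ is not controllable, Theorem~\ref{thm:chung} is still exact, but Theorem~\ref{thm:control} determines $q$ only up to constant factors in its value and its argument.
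\end{Remark}

\begin{Corollary}\label{cor:strat}
Relations~\eqref{eq:smallball} and~\eqref{eq:LIL} hold for every $f$ of finite order if $X_0=\sum_{i=1}^ka_iX_i$ near $x$ with smooth $a_i$. They also hold, with $Z^*$ in place of $f^*$, for every nonzero linear combination $Z$ of the $n$-fold Stratonovich integrals $J_{(i_1,\dots,i_n)}(\cdot\,;B)$, $1\le i_1,\dots,i_n\le k$.
\end{Corollary}

\begin{proof}
In the first case, if $|I|=n$ and $I$ contains a zero, then $X_I$ is a smooth combination of operators $X_K$ with $|K|<n$, so $\zeta_I=0$. In the second case take~\eqref{eq:sde} to be the model system driven by $B$ and started from the coefficients of $Z$, with $f=\xi_\emptyset$. Again $\zeta_I=0$ whenever $I$ contains a zero. All vector fields in~\eqref{eq:model} preserve this property, so the drift of~\eqref{eq:model} vanishes on $M$. Controllability now follows from the definition of $M$.
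\end{proof}

\section{Examples of Chung's law in the weakly hypoelliptic setting}\label{sec:examples}

\subsection{Finding the leading term and checking controllability}
Suppose that $x=0$ and the $X_i$ are polynomial. Give the coordinates positive integer weights such that $X_1,\dots,X_k$ lower weighted degrees by at most one and $X_0$ lowers them by at most two. Keep only the terms that lower degrees by exactly these amounts, and let $y_t$ solve the resulting equation. If $f$ is a homogeneous polynomial of degree $n$, the discarded terms do not contribute to $X_If(0)$ for $|I|\le n$. Hence $f$ has order $n$ and $Z_t=f(y_t)$, provided $f(y_t)$ is not identically zero.

If, in addition, the control system for $y$ can be steered from every state to $0$, then condition (b) of Theorem~\ref{thm:dich} holds. Indeed, one follows a nondegenerate control, returns to $0$, repeats, and rescales the period to one. For the iterated Kolmogorov equation in $\RR^d$, Kalman's criterion thus gives the known exponent $d-\frac12$, along with~\eqref{eq:smallball}.

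\subsection{Examples}
All processes below start from the origin.

\begin{Example}[Lorenz 96]
Consider, as in~\cite[Section 3]{CFH},
\[
dx_j=\big((x_{j+1}-x_{j-2})x_{j-1}-x_j\big)\,dt+\mathbf 1_{\{j\le2\}}\,dB^j,\qquad j=1,\dots,5,
\]
with indices modulo $5$. The weights $(n_1,\dots,n_5)=(1,1,4,7,10)$ lead to the limit system found there:
\[
\dot y_1=\dot h^1,\qquad\dot y_2=\dot h^2,\qquad\dot y_3=-y_1y_2,\qquad\dot y_4=-y_2y_3,\qquad\dot y_5=y_1y_4.
\]
Control problems of this kind are studied in~\cite{FH}; here a direct argument suffices. First bring $(y_1,y_2)$ to $0$, and then use excursions of $(y_1,y_2)$ from $0$. An excursion of both can change $y_3$ by any amount. An excursion of $y_2$ alone changes only $y_4$, by any amount if $y_3\neq0$. An excursion of $y_1$ alone changes only $y_5$, by any amount if $y_4\ne0$. Fix an excursion that lowers $y_3$ by one. It takes some state $(0,0,1,a,b)$ to $0$. That state is reached by arranging in turn $y_3=1$, $y_4=1$, $y_5=b$ and $y_4=a$. Thus every coordinate is controllable, and there are $\lambda_j\in(0,\infty)$ with
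\[
\liminf_{t\to0^+}\Big(\frac{L(t)}t\Big)^{n_j/2}\max_{s\le t}|x_j(s)|=\lambda_j^{n_j/2}\quad\text{a.s.}
\]
The running maximum of $|x_5|$ therefore has lower envelope of order $t^5L(t)^{-5}$. The upper envelope found in~\cite{CFH} has order $t^5L(t)^2$.
\end{Example}

\begin{Example}
For the planar equation $dx_1=(x_1^2-x_2^2)\,dt$, $dx_2=2x_1x_2\,dt+dB$ of~\cite{CFH} and $f=x_1$, the weights $(4,1)$ give $Z_t=-\int_0^tB_s^2\,ds$. Since $\log\PP\{\int_0^1B_s^2\,ds<\epsilon\}\sim-1/(8\epsilon)$ (see, e.g.,~\cite[Section 1]{DM}), we have $q(u)\sim1/(8u)$. Theorem~\ref{thm:chung} gives $\liminf_{t\to0^+}t^{-2}L(t)f^*(t)=1/8$ a.s.
\end{Example}

\begin{Example}[A continuum of exponents]\label{ex:cont}
The equation
\[
dx_1=dB,\qquad dx_2=(1+x_1)\,dt,\qquad dx_3=x_1^2\,dt
\]
satisfies the weak H\"ormander condition everywhere. Fix $a>2$ and let $f=x_1^2x_2-ax_3-x_2^2$. The weights $(1,2,4)$ give $n=4$ and $Z_t(h)=th_t^2-a\int_0^th_s^2\,ds-t^2$. We show that $V_A(N)\asymp N^{-2/(a+2)}$ for large $A$. Theorems~\ref{thm:chung} and~\ref{thm:control} then yield
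\[
0<\liminf_{t\to0^+}\ t^{-2}L(t)^{2/(a+2)}f^*(t)<\infty\quad\text{a.s.},
\]
so every exponent in $(0,\frac12)$ occurs.

For the lower bound, let $h\in\K_{N,A}$. We may assume that $\epsilon=\|Z(h)\|$ is small. Let $\xi(t)$ solve~\eqref{eq:model} from $\zeta$. If $[s,s+r^2]$ is an interval of the partition, regularity gives $r^{|I|}|\xi_I(s)|\le A\epsilon$ for all $I$; see~\eqref{eq:key}. Taking $|I|=4$, and then $I=(1)$, for which $\xi_I(s)=2sh_s$, we get
\begin{equation}\label{eq:ex}
r^4\le C\epsilon,\qquad 2rs|h_s|\le A\epsilon.
\end{equation}
The function $Y_t=\int_0^th_s^2\,ds\ge0$ satisfies $t\dot Y-aY=t^2+Z_t(h)$, so $\frac d{dt}(t^{-a}Y_t)\ge\frac12t^{1-a}$ for $t\ge\sqrt{2\epsilon}$. Hence $h_t^2\ge aY_t/t\ge c\epsilon^{1-a/2}$ on $[\frac14,1]$. By~\eqref{eq:ex}, the intervals starting in $[\frac14,1]$ cover $[\frac12,1]$ and have length at most $C\epsilon^{1+a/2}$. Thus $N\ge c\epsilon^{-1-a/2}$.

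For the upper bound, let $\phi_t=t$ on $[0,1]$ and $\phi_t=((at^{a-1}-2t)/(a-2))^{1/2}$ for $t\ge1$. Then $\phi$ is increasing and $Z_t(\phi)=-a/3$ for $t\ge1$. Choose a nondegenerate $\chi\in\HH$ with $\chi_1=\int_0^1\chi_s\,ds=0$ by suitably continuing a nondegenerate initial piece, and extend it periodically. Let $N$ be a large power of two, and put
\[
b=N^{1/(a+2)},\qquad r^2=b/N=b^{-a-1},\qquad w_t=\phi_t+r\chi_{t/r^2}\quad(0\le t\le b).
\]
We have $br\phi_b+br^2=O(1)$, and integration by parts gives $\int_0^tr\phi_s\chi_{s/r^2}\,ds=O(r^3\phi_b)$. So $Z(w)=O(1)$ on $[0,b]$. Since $r\sup_{[0,b]}\dot\phi\to0$, the $N$ rescaled pieces of $w$ over intervals of length $r^2$ tend uniformly to $\chi$ in $\HH$. Hence $w^{[0,b]}\in\K_{N,A}$ for a fixed large $A$, and $V_A(N)\le Cb^{-2}$.
\end{Example}

\section{The Signature Group}\label{sec:group}

Consider the free associative algebra on $e_0,\dots,e_k$ modulo words of weight greater than $n+1$. Let $\mathfrak g$ be the Lie algebra generated by the $e_i$, and let $G=\exp\mathfrak g$, a simply connected nilpotent group with identity $e$. Its elements are written $g=\sum_Ig_Ie_I$. Since $G$ spans the whole algebra, the polynomials $g\mapsto g_I$ are linearly independent on $G$.

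The dilations $(\delta_rg)_I=r^{|I|}g_I$, $r>0$, are automorphisms. Fix a continuous homogeneous norm on $G$ with $|\delta_rg|=r|g|$, $|g^{-1}|=|g|$ and $|gg'|\le|g|+|g'|$~\cite{HS}. It is comparable to $\max_{I\ne\emptyset}|g_I|^{1/|I|}$. The sets $G_t=\{g:g_{(0)}=t\}$ are the cosets of the normal subgroup $G_0$, whose Lie algebra $\mathfrak g_0$ is the ideal generated by $e_1,\dots,e_k$. Haar measure on $G_0$ induces a measure $\vol$ on each coset. It is preserved by left and right translations, and $\delta_r$ multiplies it by a fixed power $r^\nu$.

The \emph{signature} $S_t(w)=\sum_IJ_I(t;w)e_I\in G_t$ solves $dS=\sum_{i=0}^kSe_i\circ dw^i$. For $T=[s,s+r^2]$ it satisfies Chen's identity
\begin{equation}\label{eq:chen}
S_{s+r^2v}(w)=S_s(w)\,\delta_rS_v(w^T).
\end{equation}
We write $S_t=S_t(B)$ and $\osc(w)=\max_{0\le s\le t\le1}|S_s(w)^{-1}S_t(w)|$. By the Burkholder--Davis--Gundy inequality, $\|J_I(\cdot\,;B)\|$ has $L^p$ norm $O(p^{|I|/2})$. Therefore
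\begin{equation}\label{eq:fernique}
\E\exp(c\osc(B)^2)<\infty\quad\text{for some }c>0.
\end{equation}
After cutting off $f$ and the $X_i$ outside a neighborhood of $x$, the stochastic Taylor formula~\cite{BA} gives $\E\max_{s\le t}|f(x_s)-Z_s|^2\le Ct^{n+1}$ for $t\le1$. By this bound, \eqref{eq:fernique} and the Borel--Cantelli lemma along $t=2^{-j}$, almost surely for all small $t$,
\begin{equation}\label{eq:taylor}
|f^*(t)-Z^*(t)|\le t^{n/2+1/4},\qquad|S_t|\le\sqrt t\,\log t^{-1}.
\end{equation}

\subsection{The action on the model}
For $\xi\in E$ put $\langle\xi,g\rangle=\sum_{|I|\le n}\xi_Ig_I$ and $(\xi\cdot g)_I=\sum_Kg_K\xi_{KI}$. This is a unipotent right action with $\langle\xi\cdot g,g'\rangle=\langle\xi,gg'\rangle$. The solution of~\eqref{eq:model} started from $\xi$ is $\xi\cdot S_t(h)$. Moreover $M=\zeta\cdot G$ and $Z_t(w)=\langle\zeta,S_t(w)\rangle$. By the Chevalley--Rosenlicht theorem on unipotent orbits~\cite[Theorem 3.1.4]{CoGr}, $M$ is a closed submanifold of $E$, and there is a polynomial map $\sigma:E\to G$ with $\zeta\cdot\sigma(\xi)=\xi$ on $M$.

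Put $(\hat\delta_r\xi)_I=r^{n-|I|}\xi_I$ and $|\xi|_r=(\sum_Ir^{2|I|}\xi_I^2)^{1/2}$. Then $\hat\delta_r(\xi\cdot g)=\hat\delta_r\xi\cdot\delta_rg$ and $\hat\delta_r\zeta=\zeta$, so $\hat\delta_r$ preserves $M$. The action does not change the components of weight $n$. Hence
\begin{equation}\label{eq:top}
|\xi|_r\ge r^n|\zeta|\quad\text{and}\quad\lim_{r\to0}\hat\delta_r\xi=\zeta\qquad\text{for all }\xi\in M.
\end{equation}
Let $T=[s,s+r^2]$ and $\xi\in E$. By~\eqref{eq:chen} and the definition of $\gamma$,
\begin{equation}\label{eq:key}
\gamma(w^T)\,|\xi\cdot S_s(w)|_r\le\max_{t\in T}|\langle\xi,S_t(w)\rangle|.
\end{equation}
In the other direction, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:key2}
|\langle\xi,\delta_rg\rangle|\le C_R|\xi|_r\qquad\text{whenever }|g|\le R.
\end{equation}

\subsection{Positivity of the density}
By H\"ormander's theorem~\cite{Hor}, there is a continuous function $p$ on $\bigcup_{t>0}G_t$ whose restriction to $G_t$ is the density of $S_t$. The set $\OO=\{p>0\}$ is open in $G$ and invariant under dilations, so $e\in\overline\OO$. Put $\OO_t=\OO\cap G_t$. Let $\A_t$ be the set of points $S_t(h)$, where $h$ is a control on $[0,t]$, and let $\A=\bigcup_{t>0}\A_t$. By the support theorem~\cite{SV}, the law of $S_t$ has support $\overline{\A_t}=\overline{\OO_t}$.

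For $s,t>0$ and almost every $g\in G_{s+t}$ we have $p(g)=\E\,p(gS_t^{-1})=\E\,p(S_t^{-1}g)$. By Fatou's lemma, $p(g)$ is at least as large as these expectations for every $g\in G_{s+t}$. Consequently
\begin{equation}\label{eq:ideal}
\OO_s\,\overline{\A_t}\ \cup\ \overline{\A_t}\,\OO_s\subset\OO_{s+t}.
\end{equation}
In particular $\OO$ is a semigroup. Part (ii) of the next lemma is a variant of the positivity criterion of Ben Arous and L\'eandre~\cite{BAL}.

\begin{Lemma}\label{lem:O}
\begin{itemize}
\item[(i)] Almost surely $\gamma(B)>0$, and nondegenerate controls exist.
\item[(ii)] The set $K_A=\{S_1(h):h\text{ is $A$-regular}\}$ is a compact subset of $\OO_1$, and $\osc$ is bounded on the $A$-regular controls. Every compact subset of $\OO_1$ lies in some $K_A$. In particular $\OO\subset\A$.
\item[(iii)] For every compact $K\subset\OO_1$ there are $R,c>0$ such that
\[
\PP\{S_1\in\Gamma,\ \osc(B)\le R\}\ge c\vol(\Gamma)\qquad\text{for all Borel sets }\Gamma\subset K.
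\]
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $m=\dim E$. The determinant of $(g^{(j)}_I)_{j\le m,\,|I|\le n}$ is a nonzero polynomial on $G^m$. If $\tau_1,\dots,\tau_m$ are independent uniform times in $[0,1]$, independent of $B$, then $(S_{\tau_1},\dots,S_{\tau_m})$ has a density on $G^m$. So the determinant is a.s.\ nonzero at this point, and $\gamma(B)>0$. Since $\gamma(w)$ depends continuously on the path $S(w)$ in the uniform topology, the support theorem provides a nondegenerate control.

(ii) The map $h\mapsto S(h)$ is continuous from bounded subsets of $\HH$, with the weak topology, to the uniform topology. Hence $K_A$ is compact and $\osc$ is bounded as claimed.

Let $h$ be nondegenerate. The derivative of $S_1:\HH\to G_1$ at $h$ in the direction $v$, translated on the right to $\mathfrak g_0$, is
\[
\sum_{i=1}^k\int_0^1\operatorname{Ad}_{S_t(h)}e_i\;dv^i_t,\qquad\text{where}\quad\operatorname{Ad}_{S_t(h)}e_i=\sum_{|I|\le n}J_I(t;h)\operatorname{ad}_{e_{i_1}}\cdots\operatorname{ad}_{e_{i_m}}e_i .
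\]
By nondegeneracy, a linear functional that annihilates the range annihilates each of these brackets. They span $\mathfrak g_0$, so $S_1$ is a submersion at $h$. It follows that the set $\mathcal N\subset\A$ of all dilates of endpoints of nondegenerate controls is open in $G$. Also $e\in\overline{\mathcal N}$.

We claim that $\mathcal N=\OO$. If $g\in\mathcal N$ and $b\in\OO$ is close to $e$, then $gb^{-1}\in\A$, so $g\in\OO$ by~\eqref{eq:ideal}. If $g\in\OO$, the open set $\OO\cap\mathcal N^{-1}g$ is nonempty and therefore meets $\A$. Thus $g\in\mathcal N\A\subset\mathcal N$, which proves the claim. In particular $K_A\subset\OO_1$. By the submersion property and the continuity of $\gamma$, each point of $\OO_1$ has a neighborhood in $G_1$ contained in some $K_A$. A finite cover completes the proof.

(iii) It suffices to treat a neighborhood of a point $g\in\OO_1$. Taking $g'\in\OO$ close to $e$, write $g=g'g''$ with $g'\in\OO_s$ and $g''\in\OO_{1-s}$. Then $(p|_{G_s}*p|_{G_{1-s}})(g)>0$. For $j\in\N$ let $p^j_t$ be the density of $S_t$ on the event $\{\osc(B^{[0,t]})\le j\}$. By monotone convergence, $(p^j_s*p^j_{1-s})(g)>0$ for some $j$. A convolution of nonnegative integrable functions is lower semicontinuous, being an increasing limit of continuous convolutions. So this convolution is bounded below by a positive constant near $g$. It is the density of $S_1$ on an event where $\osc(B)\le2j$.
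\end{proof}

\section{Proof of Theorem~\ref{thm:chung}}\label{sec:chung}

By Lemma~\ref{lem:O}(i), choose $a>0$ with $\PP\{\gamma(B)<a\}\le e^{-1}$. Cut $[0,1]$ into $N$ equal intervals $T$. If $\|Z\|<a|\zeta|N^{-n/2}$, then~\eqref{eq:top} and~\eqref{eq:key} give $\gamma(B^T)<a$ for each of them. These $N$ events are independent. Hence $q(N)\ge a|\zeta|N^{-n/2}$, and by monotonicity
\begin{equation}\label{eq:universal}
q(u)\ge cu^{-n/2},\qquad u\ge1.
\end{equation}
In view of~\eqref{eq:taylor} and~\eqref{eq:universal}, it remains to prove the limit relation for $Z^*$.

\emph{Lower bound.} Fix $\theta\in(0,1)$. The event $\{Z^*(\theta^{j+1})<\theta^{(j+1)n/2}q(\ell(\theta^j))\}$ has probability at most $e^{-\ell(\theta^j)}\le C/(j\log^2j)$, so a.s.\ it occurs only finitely often. For large $j$ and $t\in[\theta^{j+1},\theta^j]$ we then have $Z^*(t)\ge(\theta t)^{n/2}q(\ell(t))$. Let $\theta\uparrow1$.

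\emph{Upper bound.} Fix $\eta>0$ and choose $1<\beta<\theta<2$ with $\theta^{n/2}<1+\eta$. There are arbitrarily large $u$ such that
\begin{equation}\label{eq:flat}
q(u)\le(1+\eta)q(\theta u).
\end{equation}
Otherwise $q(\theta^j)\le C(1+\eta)^{-j}$, contradicting~\eqref{eq:universal}.

Put $t_j=\exp(-j^\beta)$ and $T_j=[t_{j+1},t_j]$. Let $u$ be large and satisfy~\eqref{eq:flat}. For each of the at least $(u-2)e^u$ integers $j\in[e^u,ue^u]$ we have $\ell(t_j)\le\theta u$, and so $q(u)\le(1+\eta)q(\ell(t_j))$. For these $j$, the independent events
\[
F_j=\{\|Z(B^{T_j})\|\le(1+\eta)q(\ell(t_j))\}
\]
have probability at least $e^{-u}$. One of them therefore occurs with probability at least $1-e^{2-u}$. As $u$ can be arbitrarily large, a.s.\ infinitely many $F_j$ occur.

For $s=t_{j+1}$ and $t\in T_j$, write $Z_t=\sum_I(\zeta\cdot S_s)_I(S_s^{-1}S_t)_I$. The sum of the terms with $|I|=n$ is at most $t_j^{n/2}\|Z(B^{T_j})\|$ in absolute value. We have $|(\zeta\cdot S_s)_I|\le C|S_s|^{n-|I|}$ and $t_{j+1}/t_j\le\exp(-j^{\beta-1})$. By~\eqref{eq:taylor}, the remaining terms, and also $Z^*(t_{j+1})$, are therefore eventually bounded by
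\[
Ct_j^{n/2}j^{2n}\exp(-j^{\beta-1}/2).
\]
By~\eqref{eq:universal} this is $o(t_j^{n/2}q(\ell(t_j)))$. So the lower limit is at most $1+\eta$, and we let $\eta\downarrow0$. \qed

\section{Proof of Theorem~\ref{thm:control}}\label{sec:control}

We first show that Brownian motion can follow any control in $\K_{N,A}$ at a cost exponential in $N$. We then show that, outside an event of probability $e^{-N}$, some control in $\K_{N,A}$ follows the Brownian motion.

\begin{Proposition}\label{prop:follow}
There is $C=C(k,n,A)$ such that $\PP\{\|Z\|\le C\|Z(h)\|\}\ge e^{-CN}$ for all $N\ge1$ and $h\in\K_{N,A}$.
\end{Proposition}

\begin{proof}
We may assume that the partition for $h$ has exactly $N$ intervals $T_j=[s_j,s_{j+1}]$, $1\le j\le N$. Write $|T_j|=r_j^2$, $r_{N+1}=r_N$, $\rho_j=\min(1,r_{j+1}/r_j)$ and $g_j=S_1(h^{T_j})\in K_A$. The $T_j$ are the leaves of a binary tree with $2N-2$ edges. A walk around this tree visits the leaves in order and descends each edge once. Hence $\prod_j\rho_j\ge2^{-N}$.

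Choose $\eta>0$ such that, with $W=\{b\in G_0:|b|\le\eta\}$, the compact set $K=WK_AW$ lies in $\OO_1$. Let $R$ be given by Lemma~\ref{lem:O}(iii) for $K$. Define the rescaled errors
\[
b_j=\delta_{1/r_j}\big(S_{s_j}(h)^{-1}S_{s_j}(B)\big)\in G_0 .
\]
Then $b_1=e$, and~\eqref{eq:chen} gives $b_{j+1}=\delta_{r_j/r_{j+1}}(g_j^{-1}b_jS_1(B^{T_j}))$. Thus $b_{j+1}\in W$ whenever $S_1(B^{T_j})$ lies in $b_j^{-1}g_j\delta_{\rho_j}W$. If $b_j\in W$, this set lies in $K$ and has volume $\rho_j^\nu\vol(W)$. Conditioning successively at the times $s_j$, we find
\[
\PP\{b_j\in W\text{ and }\osc(B^{T_j})\le R\text{ for all }j\le N\}\ge\prod_{j=1}^Nc\rho_j^\nu\ge e^{-CN}.
\]
On this event, for $t=s_j+r_j^2v\in T_j$, inequalities~\eqref{eq:key2} and~\eqref{eq:key} give
\[
|Z_t|=\big|\big\langle\zeta\cdot S_{s_j}(h),\,\delta_{r_j}(b_jS_v(B^{T_j}))\big\rangle\big|\le C|\zeta\cdot S_{s_j}(h)|_{r_j}\le CA\|Z(h)\|.\qedhere
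\]
\end{proof}

\begin{Proposition}\label{prop:tree}
There are $a>0$ and a compact set $K\subset\OO_1$, depending only on $k$ and $n$, with the following property. For each integer $N\ge1$, with probability at least $1-e^{-N}$, one can cut $[0,1]$ into at most $N$ dyadic intervals $T$ such that
\begin{equation}\label{eq:good}
S_1(B^T)\in K\quad\text{and}\quad\gamma(B^T)\ge a .
\end{equation}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:O}(i), and since $S_1\in\OO_1$ a.s., there are $a'>0$ and a compact set $K'\subset\OO_1$ with
\[
\PP\{S_1\in K',\ \gamma(B)\ge a'\}\ge1-(32e)^{-2}.
\]
Call a dyadic interval $T$ \emph{typical} if $S_1(B^T)\in K'$ and $\gamma(B^T)\ge a'$. Call it \emph{large} if $\osc(B^T)>R$, where $R$ is chosen below. Call it \emph{good} if it is not large and at least one of its two halves is typical.

Almost surely, all good intervals satisfy~\eqref{eq:good}. To see this, put $K''=\delta_{1/\sqrt2}K'$ and $\Lambda=\{g\in\overline{\A_{1/2}}:|g|\le R\}$. If $T$ is good, then $S_1(B^T)$ lies in $K=K''\Lambda\cup\Lambda K''$, which is a compact subset of $\OO_1$ by~\eqref{eq:ideal}. Furthermore, $|\xi\cdot g|_{1/\sqrt2}\ge c_R|\xi|$ for $|g|\le R$. Applying~\eqref{eq:key} to $B^T$ on its typical half gives $\gamma(B^T)\ge a:=c_Ra'$.

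Start from $[0,1]$ and keep halving every interval that is not good. If fewer than $N$ intervals are ever halved, we obtain the required partition. Otherwise there is a family $\mathcal T$ of exactly $N$ dyadic intervals, closed under passing to parents, none of which is good. There are at most $4^N$ families of $N$ dyadic intervals closed under passing to parents. Fix one of them, $\mathcal T$. It suffices to prove
\begin{equation}\label{eq:onetree}
\PP\{\text{no member of $\mathcal T$ is good}\}\le2(8e)^{-N}.
\end{equation}

Let $\mathcal L$ consist of the $N+1$ halves of members of $\mathcal T$ that do not themselves belong to $\mathcal T$. These intervals partition $[0,1]$, so the paths $B^{T'}$, $T'\in\mathcal L$, are independent Brownian motions.

Suppose that no member of $\mathcal T$ is good and fewer than $N/4$ are large. Then at least $N/2$ members of $\mathcal L$ have a parent that is neither large nor good, and so they are not typical. This has probability at most $2^{N+1}(32e)^{-N}\le(8e)^{-N}$.

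It remains to count the large intervals. Put $\phi=\sum_{T'\in\mathcal L}\osc(B^{T'})|T'|^{-1/2}\mathbf 1_{T'}$. Subadditivity of the homogeneous norm gives $|T|^{1/2}\osc(B^T)\le\int_T\phi$ for $T\in\mathcal T$. If $T$ is large, this integral exceeds $R|T|^{1/2}$, and the set where $\phi\le\frac12R|T|^{-1/2}$ contributes at most $\frac12R|T|^{1/2}$. Hence
\[
1\le\frac2R\int_T\phi\;|T|^{-1/2}\,\mathbf 1_{\{|T|^{-1/2}<2\phi/R\}}\,dt .
\]
At a fixed non-dyadic time, the numbers $|T|^{-1/2}<2\phi/R$, over all dyadic $T$ containing that time, have sum at most $8\phi/R$. Summing over $T$ therefore yields
\[
\#\{T\in\mathcal T:T\text{ is large}\}\le\frac{16}{R^2}\int_0^1\phi^2\,dt=\frac{16}{R^2}\sum_{T'\in\mathcal L}\osc(B^{T'})^2 .
\]
With $c$ as in~\eqref{eq:fernique}, the probability that this count is at least $N/4$ is at most
\[
e^{-cR^2N/64}\big(\E\, e^{c\osc(B)^2}\big)^{N+1}.
\]
Choose $R$ so that this is at most $(8e)^{-N}$ for all $N\ge1$. This proves~\eqref{eq:onetree}.
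\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
By Proposition~\ref{prop:follow}, $\PP\{\|Z\|<\epsilon\}\ge e^{-CN}$ for every $\epsilon>CV_A(N)$. Hence $q(2CN)\le CV_A(N)$, which gives the first inequality.

For the second, use Lemma~\ref{lem:O}(ii) to choose $A_0$ such that $K_{A_0}$ contains the set $K$ of Proposition~\ref{prop:tree}. On the event described there, replace each $B^T$ by an $A_0$-regular control with the same value of $S_1$. Joining these pieces gives $h\in\K_{N,A_0}\subset\K_{N,A}$. By~\eqref{eq:chen}, $S(h)$ and $S(B)$ agree at all partition points. On $T=[s,s+r^2]$, inequalities~\eqref{eq:key2} and~\eqref{eq:key} give
\[
\max_{t\in T}|Z_t(h)|\le C|\zeta\cdot S_s(B)|_r\le Ca^{-1}\|Z\|.
\]
Thus $V_A(N)\le Ca^{-1}\|Z\|$ with probability at least $1-e^{-N}$. It follows that $V_A(N)\le Ca^{-1}q(N)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dich}}\label{sec:dich}

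\subsection{Loops and controllability}
A \emph{loop} is a pair $(\xi,s)\in M\times\OO$ with $\xi\cdot s=\xi$. We show that a single loop forces controllability. The following lemma is a form of the controllability of linear systems on nilpotent groups~\cite{DaS,CSCA}; we include its short proof.

\begin{Lemma}\label{lem:nil}
Let $W$ be a neighborhood of a point $s$ in a simply connected nilpotent Lie group. For every element $g$ there are $N,N'\ge1$ with $gs^N\in W^N$ and $s^{N'}g\in W^{N'}$.
\end{Lemma}

\begin{proof}
Use induction on the dimension, the trivial group being clear. Applying the statement to the quotient by the center, we find $N$ with $gs^N\in W^N\exp Y$ for some central $Y$. For large $j$ we have $\exp(Y/j)s\in W$, and so $gs^{N+j}\in W^N(\exp(Y/j)s)^j\subset W^{N+j}$. The second assertion is symmetric.
\end{proof}

\begin{Proposition}\label{prop:loop}
Conditions \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:dich} are both equivalent to the existence of a loop. When they hold, $\zeta\cdot s=\zeta$ for some $s\in\OO_1$.
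\end{Proposition}

\begin{proof}
Assume (a). Starting from $\zeta$, follow a nondegenerate control, return to $\zeta$, repeat, and rescale the period to one. This gives (b).

Assume (b), and let $s=S_1(h)$, which lies in $\OO_1$ by Lemma~\ref{lem:O}(ii). By~\eqref{eq:key} with $T=[j,j+1]$, the sequence $\zeta\cdot s^j$ is bounded. It is polynomial in $j$ because the action is unipotent, so it is constant. Thus $(\zeta,s)$ is a loop.

Finally, let $(\xi,s)$ be a loop and $\xi',\xi''\in M$. Choose $g',g''\in G$ with $\xi'\cdot g'=\xi$ and $\xi\cdot g''=\xi''$. Since $\OO$ is an open semigroup, Lemma~\ref{lem:nil} gives $N,N'$ with $g's^{N+N'}g''\in\OO\subset\A$. This element takes $\xi'$ to $\xi''$, which proves (a).
\end{proof}

\begin{Proposition}\label{prop:gap}
If there is no loop, then $q(u)\ge cu^{\kappa-n/2}$ for some $\kappa>0$ and all $u\ge1$.
\end{Proposition}

\begin{proof}
Take $A=A_0$ and $h\in\K_{N,A}$, with consecutive partition intervals $T_j=[t_j,t_j+r_j^2]$. Define $\Lambda$ by $A\|Z(h)\|=|\zeta|\Lambda^nN^{-n/2}$. By Theorem~\ref{thm:control}, it suffices to prove $\Lambda\ge cN^{c}$.

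By~\eqref{eq:top} and~\eqref{eq:key}, $r_j^2\le\Lambda^2/N$ for all $j$. In particular $\Lambda\ge1$. Call $j$ \emph{long} if $r_j^2\ge1/(2N)$. The other intervals have total length at most $\frac12$, so there are at least $N/(2\Lambda^2)$ long indices. Put
\[
\rho_j=\sqrt{2N}\,r_j,\qquad\xi^j=\hat\delta_{\sqrt{2N}}(\zeta\cdot S_{t_j}(h))\in M,\qquad s_j=\delta_{\rho_j}S_1(h^{T_j})\in\OO .
\]
Then $\xi^{j+1}=\xi^j\cdot s_j$. If $j$ is long, then $\rho_j\ge1$, and~\eqref{eq:key} gives
\[
|\xi^j|\le|\xi^j|_{\rho_j}=(2N)^{n/2}|\zeta\cdot S_{t_j}(h)|_{r_j}\le C\Lambda^n.
\]
Therefore $g_j=\sigma(\xi^j)$ satisfies $|g_j|\le C\Lambda^C$.

Choose $\eta>0$ such that $bK_A\subset\OO$ for all $b\in G$ with $|b|\le\eta$. By dilation, $bs_i\in\OO$ for all such $b$ and all long $i$. Suppose that $i<j$ are long and that $b=g_j^{-1}g_i$ has $|b|\le\eta$. Then $\xi^j\cdot b=\xi^i$, so the element $(bs_i)s_{i+1}\cdots s_{j-1}$ of $\OO$ fixes $\xi^j$. This is a loop, which is excluded.

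So the points $g_j$ with $j$ long are $\eta$-separated for the left-invariant distance $|g^{-1}g'|$, and they lie in a ball of radius $C\Lambda^C$. The Haar measure of a ball is proportional to a fixed power of its radius. Hence $N/(2\Lambda^2)\le C\Lambda^{C}$, as required.
\end{proof}

\subsection{The killed model diffusion}
Let $D=\{\xi\in M:|\xi_\emptyset|<1\}$. On the space of bounded Borel functions on $D$, with the supremum norm, define the semigroup
\[
Q_t\psi(\xi)=\E\big[\psi(\xi\cdot S_t);\ \xi\cdot S_v\in D\text{ for all }v\le t\big].
\]
By scaling,
\begin{equation}\label{eq:survival}
\PP\{\|Z\|<\epsilon\}=Q_t1(\zeta),\qquad t=\epsilon^{-2/n}.
\end{equation}

\begin{Proposition}\label{prop:spec}
If $f$ is controllable at $x$, there are $\lambda'>\lambda>0$ and a rank-one projection $\Pi$ with $\Pi1(\zeta)>0$ such that $Q_t=e^{-\lambda t}\Pi+O(e^{-\lambda't})$ in operator norm for $t\ge0$.
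\end{Proposition}

\begin{proof}
Take $s\in\OO_1$ with $\zeta\cdot s=\zeta$. The map $v\mapsto\zeta\cdot\exp(v\log s)$ is polynomial and periodic, hence constant. Since $G_v=\exp(v\log s)G_0$, the group $G_0$ acts transitively on $M$. So each map $G_t\ni g\mapsto\xi\cdot g\in M$ is a submersion, and the vector fields induced by $\mathfrak g_0$ span every tangent space of $M$. The latter is the weak (parabolic) H\"ormander condition for the diffusion $\xi\cdot S_t$. Under this condition, the diffusion killed on leaving the open set $D$ has a smooth transition density $p^D_t(\xi,\xi')$ on $(0,\infty)\times D\times D$ with respect to a fixed smooth positive measure $\mu$ on $M$~\cite{Hor,IK}.

\emph{Step 1: compactness.} By~\eqref{eq:key}, $Q_t1(\xi)\le\PP\{\gamma(B)|\xi|_{\sqrt t}\le1\}$, which tends to zero as $|\xi|\to\infty$. The law of $\xi\cdot S_t$ is continuous in total variation as a function of $\xi\in M$. Indeed, points near $\xi$ have the form $\xi\cdot b$ with $b\in G_0$ near $e$, and translation is continuous in $L^1(G_t)$. Since $M$ is closed, these two facts imply, for $t>0$:
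\begin{equation}\label{eq:unif}
\text{if $\psi_j\to0$ boundedly and pointwise on $D$, then $Q_t\psi_j\to0$ uniformly.}
\end{equation}
Any bounded sequence $\psi_j$ has a subsequence converging weak-$*$ in $L^\infty(D,\mu)$ to a bounded Borel function $\psi$. Along it, $Q_{t/2}(\psi_j-\psi)\to0$ pointwise, so $Q_t\psi_j\to Q_t\psi$ uniformly by~\eqref{eq:unif}. Thus $Q_t$ is compact.

\emph{Step 2: there is exactly one communicating class.} Write $\xi\to\xi'$ if $p^D_t(\xi,\xi')>0$ for some $t>0$. This relation is open, and it is transitive by the Chapman--Kolmogorov equation. For $r\in(0,1]$, the map $\hat\delta_r$ sends the diffusion to itself up to a linear time change, and $\hat\delta_rD\subset D$. Hence $\xi\to\xi'$ implies $\hat\delta_r\xi\to\hat\delta_r\xi'$.

Apply Lemma~\ref{lem:O}(iii) to a compact neighborhood $K$ of $s$ in $\OO_1$. For small $r$, the bound $\osc(B^{[0,r^2]})\le R$ implies $Z^*(r^2)<1$. So $Q_{r^2}(\zeta,\cdot)$ dominates a positive multiple of the image of $\vol|_K$ under $g\mapsto\zeta\cdot\delta_rg$. This map is a submersion sending $s$ to $\zeta$. It follows that $p^D_t(\zeta,\zeta)>0$ for all small $t$, and therefore for all $t>0$.

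Let $\Rec=\{\xi\in D:\xi\to\xi\}$, an open set containing $\zeta$. On $\Rec$, mutual communication is an equivalence relation with open classes. By~\eqref{eq:top}, each $\xi\in\Rec$ is joined to $\zeta$ inside $\Rec$ by the curve $r\mapsto\hat\delta_r\xi$. So $\Rec$ is connected and forms a single class. Passing through $\zeta$, we obtain
\begin{equation}\label{eq:prim}
\text{for all $\xi,\xi'\in\Rec$,}\qquad p^D_t(\xi,\xi')>0\text{ for all sufficiently large }t .
\end{equation}

\emph{Step 3: the rest of $D$ carries no nonzero spectrum.} Let $\Gamma=D\setminus\Rec$. We show that the compact operator $P=\mathbf 1_\Gamma Q_1\mathbf 1_\Gamma$ has spectral radius zero. Nonzero eigenvalues of a compact operator are isolated, and so they persist under small perturbations. Hence a compact operator has spectral radius zero if it is a norm limit of operators with spectral radius zero.

Let $K\subset\Gamma$ be compact and $\eta>0$. Consider the operator with kernel $p^D_1\mathbf 1_{\{p^D_1\ge\eta\}}$ on $K\times K$. It is nilpotent. Otherwise there would be arbitrarily long sequences $\xi^0,\xi^1,\ldots$ in $K$ with $p^D_1(\xi^i,\xi^{i+1})\ge\eta$. By compactness and uniform continuity, some $\xi^i$ and $\xi^j$ with $i<j$ would be so close that $p^D_1(\xi^j,\xi^{i+1})>0$. Then $\xi^j\in\Rec$, a contradiction.

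This nilpotent operator is within $\eta\mu(K)$ of $\mathbf 1_KP\mathbf 1_K$. Therefore $\mathbf 1_KP\mathbf 1_K$ has spectral radius zero, and so does $P\mathbf 1_K$. If compact sets $K_j$ increase to $\Gamma$, then $P\mathbf 1_{K_j}\to P$ in norm by~\eqref{eq:unif}. The claim follows.

Now put $\Gamma_+=\{\xi\in\Gamma:\zeta\to\xi\}$ and $\Gamma_-=\Gamma\setminus\Gamma_+$. By transitivity, $Q_1$ is block triangular for the ordered decomposition $\Gamma_-,\Rec,\Gamma_+$. Its diagonal blocks on $\Gamma_\pm$ are dominated by $P$, so they have spectral radius zero. Hence the nonzero eigenvalues of $Q_1$, with their algebraic multiplicities, are those of $\tilde Q=\mathbf 1_\Rec Q_1\mathbf 1_\Rec$. Moreover $\tilde Q^N=\mathbf 1_\Rec Q_N\mathbf 1_\Rec$.

\emph{Step 4: the leading eigenvalue.} This is the classical Perron--Jentzsch argument. If $K$ is a small compact neighborhood of $\zeta$, then $\tilde Q\mathbf 1_K\ge c\mathbf 1_K$. So the spectral radius $\rho$ of $\tilde Q$ is positive. The Krein--Rutman theorem gives a nonzero positive functional $\alpha$ with $\alpha\tilde Q=\rho\alpha$. By~\eqref{eq:unif}, $\alpha$ is a measure, and by~\eqref{eq:prim} it is equivalent to $\mu|_\Rec$.

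Let $\tilde Q\psi=z\psi$ with $|z|=\rho$ and $\psi\ne0$. Then $\psi$ does not vanish almost everywhere. Integrating $\rho^N|\psi|\le\tilde Q^N|\psi|$ against $\alpha$ shows that equality holds, for all $N$, at almost every $\xi\in\Rec$. Fix such a $\xi$. By~\eqref{eq:prim}, $\psi(\xi)\neq0$. Equality in the triangle inequality gives
\[
\psi(\xi')=|\psi(\xi')|\,\Big(\frac z\rho\Big)^N\frac{\psi(\xi)}{|\psi(\xi)|}\qquad\text{for a.e.\ $\xi'\in\Rec$ with }p^D_N(\xi,\xi')>0 .
\]
By~\eqref{eq:prim} again, $z=\rho$ and $\psi$ is a.e.\ a constant multiple of $|\psi|$. In particular $\alpha(\psi)\ne0$ for every such $\psi$. This excludes both a second independent eigenfunction and a Jordan block. We may normalize so that $0\le\psi\le1$, and then $\psi(\zeta)>0$ by~\eqref{eq:prim}.

By Step 3, $Q_1^N=\rho^N\Pi+O(\rho_1^N)$ for some $\rho_1\in(0,\rho)$ and a positive rank-one projection $\Pi$. Since $Q_N1(\zeta)\ge\rho^N\psi(\zeta)$, we have $\Pi1(\zeta)>0$. Each $Q_t$ commutes with $\Pi$, so $Q_t\Pi=a(t)\Pi$ with $a(t+t')=a(t)a(t')$, $0\le a\le1$ and $a(1)=\rho$. Hence $a(t)=e^{-\lambda t}$ with $\lambda=-\log\rho$. Writing $Q_t=Q_{t-\lfloor t\rfloor}Q_1^{\lfloor t\rfloor}$ gives the expansion. Finally $\lambda>0$, because $Q_t1(\zeta)\to0$ by~\eqref{eq:universal} and~\eqref{eq:survival}.
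\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Conditions (a) and (b) are equivalent by Proposition~\ref{prop:loop}. If they hold, Proposition~\ref{prop:spec} and~\eqref{eq:survival} give~\eqref{eq:smallball} with $C_0=\Pi1(\zeta)$. Then $q(u)\sim(\lambda/u)^{n/2}$, and Theorem~\ref{thm:chung} gives~\eqref{eq:LIL} and hence (c). If they fail, there is no loop. Proposition~\ref{prop:gap} and Theorem~\ref{thm:chung} then give~\eqref{eq:gap}, so (c) fails.
\end{proof}

\section{Application: An Integral Test for the Running Maximum}\label{sec:test}

Chung~\cite{Chung} obtained his law from an integral test. Proposition~\ref{prop:spec} is precise enough to extend that test to every controllable direction. The proof follows the scheme of Erd\H os~\cite{Erd} and Chung.

\begin{Theorem}
Suppose that $f$ is controllable at $x$, and let $\varphi:(0,t_0]\to[1,\infty)$ be nonincreasing. Then
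\[
\PP\big\{f^*(t)<(t/\varphi(t))^{n/2}\text{ for arbitrarily small }t\big\}
\]
equals $0$ or $1$ according as $\mathcal I(\varphi)=\int_0^{t_0}\varphi(t)e^{-\lambda\varphi(t)}\,\frac{dt}t$ is finite or infinite.
\end{Theorem}

\begin{proof}
We may take $t_0$ small. We first reduce to the case $\varphi\asymp L$. Put $\varphi_-=L/(2\lambda)$, $\varphi_+=2L/\lambda$ and $\tilde\varphi=\min(\max(\varphi,\varphi_-),\varphi_+)$. If $\varphi(s)<\varphi_-(s)$, then $\mathcal I(\varphi)$ and $\mathcal I(\tilde\varphi)$ are both at least $\log(t_0/s)(\log s^{-1})^{-1/2}$. So either both integrals diverge, or $\tilde\varphi=\min(\varphi,\varphi_+)$ near $0$. In the latter case they converge or diverge together, since $\mathcal I(\varphi_+)<\infty$.

If the integrals converge, then $\tilde\varphi\le\varphi$ near $0$, so the event for $\varphi$ implies the event for $\tilde\varphi$. On the other hand, by~\eqref{eq:LIL}, a.s.\ the inequality $f^*(t)<(t/\tilde\varphi(t))^{n/2}$ at a small time $t$ forces $\tilde\varphi(t)<\varphi_+(t)$, and hence $\tilde\varphi(t)\ge\varphi(t)$. So the event for $\tilde\varphi$ always implies, a.s., the event for $\varphi$. We may therefore assume $\varphi\asymp L$. Replacing $\varphi$ by $\varphi\pm1$ does not affect the convergence of $\mathcal I$, so by~\eqref{eq:taylor} we may also replace $f^*$ by $Z^*$.

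For large $j$, let $t_j=\exp(-j/\log j)$ and $\varphi_j=\varphi(t_j)\asymp\log j$. Since $\log(t_j/t_{j+1})\asymp1/\log j$, the integral $\mathcal I(\varphi)$ is finite if and only if $\sum_je^{-\lambda\varphi_j}$ is finite.

Suppose that the sum converges. If $Z^*(t)<(t/\varphi(t))^{n/2}$ for some $t\in[t_{j+1},t_j]$, then $Z^*(t_{j+1})<(t_j/\varphi_j)^{n/2}$. By~\eqref{eq:smallball}, this has probability at most $C\exp(-\lambda\varphi_jt_{j+1}/t_j)\le Ce^{-\lambda\varphi_j}$. The Borel--Cantelli lemma gives probability $0$.

Suppose that the sum diverges. The events $F_j=\{Z^*(t_j)<(t_j/\varphi_j)^{n/2}\}$ have $\PP(F_j)\asymp e^{-\lambda\varphi_j}$. Let $i<j$. The Markov property at time $t_j$, scaling, and the bound $\sup_DQ_t1\le Ce^{-\lambda t}$ give
\[
\PP(F_i\cap F_j)\le C\,\PP(F_j)\exp\big(-\lambda\varphi_i(1-t_j/t_i)\big).
\]
Note that $t_j/t_i\le\exp(-(j-i)/(2\log j))$. If $j-i\ge\log^2j$, then $\varphi_it_j/t_i$ is bounded, and $\PP(F_i\cap F_j)\le C\PP(F_i)\PP(F_j)$. If $j-i<\log^2j$, then $\varphi_i(1-t_j/t_i)\ge c\min(j-i,\log j)$, so the sum of $\PP(F_i\cap F_j)$ over these $i$ is at most $C\PP(F_j)$. Therefore
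\[
\sum_{i,j\le N}\PP(F_i\cap F_j)\le C\Big(\sum_{j\le N}\PP(F_j)\Big)^2+C\sum_{j\le N}\PP(F_j).
\]
By the Kochen--Stone lemma, infinitely many $F_j$ occur with positive probability. By Blumenthal's zero-one law, this probability is $1$.
\end{proof}

\end{document}
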